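\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Last-Iterate Rates for Bandit Learning in Merely Monotone Games}
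\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast players who see only their own payoffs can approach a Nash equilibrium of a smooth monotone game with $d$-dimensional action sets. Tatarenko and Kamgarpour proved convergence in this setting without a rate. We give an uncoupled algorithm whose played actions converge almost surely to the least-norm equilibrium, and we bound the gap of every played action. With exact payoffs, the gap at time $t$ is $\tilde O(d/t)$. A guarded version keeps this rate with any prescribed probability below one and has regret $\tilde O(\sqrt T)$. With noisy payoffs, the gap is $\tilde O((d^2/t)^{1/5})$ and the regret is $\tilde O(d^{2/5}T^{4/5})$. When the dimension is at least a fixed power of the inverse accuracy, we prove that, up to logarithms, the noisy rate is optimal and no algorithm attaining it has smaller regret.
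\end{abstract}

\section{Introduction}

In a market or a congested network, an agent often learns nothing from a round of interaction except the cost that she paid. She can estimate the slope of her cost only by varying her action, and each variation is part of the actual play. If the play is to settle at a Nash equilibrium, these experiments must fade, and so does the information they provide. Our aim is to determine how quickly the play can settle in continuous-action games that are monotone but not strictly so.

\subsection{Literature review}

Payoff-based learning converges in strictly monotone games \cite{BLM}, and rates are known under strong monotonicity \cite{BLM,Ba}. Both assumptions exclude bilinear zero-sum games. For merely monotone games with exact payoffs, Tatarenko and Kamgarpour \cite[Theorem 1]{TK} combined a one-point gradient estimator with Tikhonov regularization. Their iterates converge almost surely, and their played actions in probability, to the least-norm equilibrium. They give no rate of convergence. Under their convergence conditions, their regret bound against an arbitrary action is $O(T^{5/6+\varepsilon})$.

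Later work obtained rates in special cases. Huang and Hu \cite{HH} treat the time average of the play. Dong, Wang and Yu \cite{DWY} obtain a last-iterate rate $\tilde O(T^{-1/6})$ in expectation for linear costs. They also prove a $\tilde O(T^{-1/4})$ bound on the Bregman divergence of a regularizer whose curvature is dominated by that of the costs; this bound carries no information when the costs are linear. Maiti et al.\ \cite{Maiti} reach $\tilde O(\mathrm{poly}(d)\,t^{-1/4})$ with high probability for two-player bilinear zero-sum games with exact payoffs.

More is known when players observe gradients. With exact gradients, Cai and Zheng \cite{CZ} achieve the rate $O(1/t)$ together with regret $O(\sqrt T)$. With noisy gradients, Kim and Alacaoglu \cite{KA} prove the anytime rate $O(t^{-1/4})$; their paper also surveys earlier regularized and optimistic methods. Balancing a bound $(\mathrm{variance}/t)^{1/4}$ against the bias of a one-point estimator suggests only $t^{-1/6}$ for noisy payoffs.

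Fiegel et al.\ \cite{Fiegel} showed that a convergence requirement limits exploration. They derived an $\Omega(t^{-1/4})$ lower bound in $L^2$ for the mixed strategies in a matrix game. Our lower bound joins their principle to the Krylov lower bounds for linear equations \cite{Nem}. Random matrices were used to prove lower bounds for exact matrix--vector queries in \cite{SER,BHSW}. Here each query returns a single noisy number.

\subsection{Contribution}

Our upper bounds hold for every game covered by \cite{TK}.
\begin{itemize}
\item We give an uncoupled algorithm whose \emph{played actions} converge almost surely to the least-norm equilibrium. With exact payoffs, the model of \cite{TK,Maiti}, their gap is $\tilde O(d/t)$. With noisy payoffs, it is $\tilde O((d^2/t)^{1/5})$. The players share a clock, but need to know neither their number nor any Lipschitz constant.
\item Against arbitrary opponents, the noisy version has regret $\tilde O(d^{2/5}T^{4/5})$. If bounds on the constants of the game are known, the exact version can be given regret $\tilde O(\sqrt T)$, at the price of an arbitrarily small probability of not converging.
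\item We prove that the noisy rate is optimal up to logarithms for horizons $d^2\le T\le d^{13/4}/\mathrm{polylog}(d)$. This holds even in bilinear games with one algorithm controlling both players. In that range our regret is also optimal, up to logarithms, among algorithms with this rate.
\end{itemize}

Section~\ref{sec:setup} states the problem and Section~\ref{sec:alg} the algorithm. Sections~\ref{sec:conv} and~\ref{sec:regret} treat convergence and regret. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:concl} lists what remains open.

\subsection{Notations}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\mathbb B$ for the closed unit ball of $\R^d$, and $\se_1,\dots,\se_d$ for the coordinate vectors. The projection onto a closed convex set $A$ is $\Proj_A$, and $\mathcal N_A$ is its normal cone. For a random vector, $\|X\|_p=(\E\|X\|^p)^{1/p}$. The letter $C$ denotes a constant that may change from line to line. It depends only on the numbers $N$ and $L$ defined below, and not on $d$. The symbol $\tilde O$ hides powers of logarithms.

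\section{Background and problem setup}\label{sec:setup}

There are $N$ players. Player $i$ has an action set $A^i\subset\R^d$ and a cost $J^i:A\to\R$, where $A=A^1\times\dots\times A^N$. A joint action is a \emph{Nash equilibrium} if no player can lower her cost by changing only her own action.

\begin{definition}
Under \emph{payoff information}, the players choose their actions $a^i(t)\in A^i$ simultaneously in round $t=1,2,\dots$, and player $i$ observes only $Y^i(t)=J^i(a(t))+\zeta^i(t)$. The payoffs are \emph{exact} if the noise $\zeta^i(t)$ is identically zero.
\end{definition}

\subsection{Nash equilibria in convex monotone games}

\begin{assumption}\label{as:sets}
Each $A^i$ is convex and compact, and contains a ball $c^i+r\mathbb B$ with $r>0$ that is known to player $i$. Each $J^i$ is continuously differentiable on $A$.
\end{assumption}

\begin{assumption}\label{as:mon}
The pseudo-gradient $M=(M^i)_{i=1}^N$, $M^i=\nabla_{a^i}J^i$, is Lipschitz continuous and monotone on $A$, that is, $\la M(a)-M(a'),a-a'\ra\ge0$ for all $a,a'\in A$.
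\end{assumption}

Fix $L\ge1$ that bounds $1/r$, $\max_A\|a\|$, $\max_A|J^i|$, and the Lipschitz constants of $M$ and of each $J^i$. Let $D\le 2L$ be the diameter of $A$.

\begin{assumption}\label{as:noise}
Conditionally on the past and on all random choices of the players in round $t$, the noise $\zeta^i(t)$ has mean zero and $\|\zeta^i(t)\|_p\le L\sqrt p$ for every $p\ge2$.
\end{assumption}

Monotonicity makes $J^i$ convex in $a^i$. The Nash equilibria are therefore the zeros of
\[
\Gap(a)=\max_{y\in A}\la M(a),a-y\ra\ \ge\ \sum_{i=1}^N\Big(J^i(a)-\min_{y^i\in A^i}J^i(y^i,a^{-i})\Big).
\]
They form a nonempty compact convex set \cite{FP}. Its element of least norm is denoted by $a^*$. For a mapping $F$ on $A$, we also use the residual
\[
\res_F(a)=\min\{\|F(a)+v\|:v\in\mathcal N_A(a)\}.
\]
The function $\Gap$ is $C$-Lipschitz. Moreover,
\begin{equation}\label{eq:res}
\Gap(a)\le D\res_M(a),\qquad |\res_F(a)-\res_{F'}(a)|\le\|F(a)-F'(a)\|.
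\end{equation}

\subsection{Example}

\begin{example}\label{ex:bil}
Let $\mathcal B_d$ be the class of two-player games with $A^1=A^2=\mathbb B$ and
\[
J^1(x,y)=-J^2(x,y)=\la y,Hx-\beta\se_1\ra,\qquad H^\top=-H,\quad\|H\|\le3,\quad0\le\beta\le\tfrac12 .
\]
The noises $\zeta^1(t)=-\zeta^2(t)$ are standard Gaussian and independent over time. Assumptions~\ref{as:sets}--\ref{as:noise} hold with $L=5$, and none of these games is strictly monotone. The gap equals the duality gap:
\begin{equation}\label{eq:bilgap}
\Gap(x,y)=\|Hx-\beta\se_1\|+\|Hy\|+\beta\la\se_1,y\ra\le7 .
\end{equation}
\end{example}

\section{Proposed Learning Algorithm}\label{sec:alg}

Each player holds her iterate fixed for a block of rounds and estimates her gradient from small perturbations. She then takes one optimistic step on a regularized cost. The step is the forward-reflected-backward step of Malitsky and Tam \cite{MT}, and the Tikhonov term plays the same role as in \cite{TK}.

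\subsection{Decoupled payoff-based optimistic learning}

Time is divided into epochs $j=2,3,\dots$. Epoch $j$ has $n_j$ blocks of $b_j$ rounds, so its length is $T_j=n_jb_j$. We set
\[
\e_j=2^{-j},\qquad\g_j=j^{-2},\qquad n_j=j^32^j .
\]
If $\mu^i(t)$ is the iterate that player $i$ holds in round $t$, she draws $u^i(t)\in\mathbb B$ independently and plays
\begin{equation}\label{eq:play}
a^i(t)=(1-\delta_t)\mu^i(t)+\delta_t\big(c^i+ru^i(t)\big)\in A^i .
\end{equation}
The block length, the radius $\delta_t$, the law of $u^i(t)$ and the estimate $m^i_k$ formed in block $k$ depend on the feedback.

\paragraph{Estimator (E), for exact payoffs.}
Let $b_j=j+dj^3$. In round $l=0,1,\dots$ of a block, let $\delta_t=\e_j\max\{2^{-l},\e_j\}$. With probability $1-1/j$ take $u^i(t)=0$. Otherwise take $u^i(t)$ uniform on $\{\pm\se_1,\dots,\pm\se_d\}$. Let $\bar Y^i(v)$ be a median of the payoffs in the rounds $l\ge j$ of the block with $u^i(t)=v$, or zero if there are none. Coordinate $h$ of $m^i_k$ is
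\[
\frac{\bar Y^i(\se_h)-\bar Y^i(-\se_h)}{2r\e_j^2}.
\]
The first $j$ rounds of a block are needed only in Section~\ref{sec:regret}.

\paragraph{Estimator (N), for noisy payoffs.}
Let $b_j=d^2j^92^{4j}$ and $\delta_t=\e_j/j$. Draw $u^i(t)$ from the density on $\mathbb B$ proportional to $(1-\|u\|^2)^{2j}$. Let $m^i_k$ be the average over the block of
\begin{equation}\label{eq:est}
\hat m^i(t)=\frac{Y^i(t)}{r\delta_t}\cdot\frac{4j\,u^i(t)}{1-\|u^i(t)\|^2}.
\end{equation}

\begin{algorithm}[t]
\caption{Payoff-based optimistic learning for player $i$}\label{alg}
\begin{algorithmic}[1]
\Require An initial iterate $\mu^i_0\in A^i$, and estimator (E) or (N).
\For{$j=2,3,\dots$}
\For{$k=0,\dots,n_j-1$}
\State Play \eqref{eq:play} around $\mu^i_k$ for $b_j$ rounds and form $m^i_k$.
\State Set $g^i_k=m^i_k+\e_j\mu^i_k$. If $k=0$, set $g^i_{-1}=g^i_0$.
\State Set $\mu^i_{k+1}=\Proj_{A^i}\big[\mu^i_k-\g_j(2g^i_k-g^i_{k-1})\big]$.
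\State With (N) only: if $\sum_{s\le k}\|g^i_s-g^i_{s-1}\|^2>j^2$, finish the epoch in fallback mode.
\EndFor
\State Use the current iterate as $\mu^i_0$ in the next epoch.
\EndFor
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} gives the full procedure. In \emph{fallback mode}, the player still uses \eqref{eq:play} and \eqref{eq:est}, but updates after every round, as in \cite{FKM}:
\[
\mu^i(t+1)=\Proj_{A^i}\big[\mu^i(t)-\g_j'\hat m^i(t)\big],\qquad\g'_j=\e_j^3/(d^2j^4).
\]
This mode protects her from opponents who do not follow the algorithm.

\subsection{Gradient estimator properties}

Put $M_j=M$ for estimator (E). For (N), put $M_j(\mu)=\E\,M\big((1-\delta)\mu+\delta(c+ru)\big)$, where $\delta=\e_j/j$ and $u=(u^i)_i$ is drawn as above. Let $\xi_k=m_k-M_j(\mu_k)$. For a fixed player $i$, let $\mathcal H_t$ be generated by the history before round $t$ and by $a^{-i}(t)$.

\begin{prop}\label{prop:est}
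Suppose that all players use the same estimator and that the fallback mode is disabled.
\begin{enumerate}
\item The mapping $M_j$ is monotone and $L$-Lipschitz, and $\|M_j-M\|\le C\e_j/j$ on $A$.
\item For (E) and $j\ge4N$, with probability at least $1-4Ndn_je^{-j^2/48}$, we have $\|\xi_k\|\le C\sqrt d\,\e_j^2$ in all blocks of epoch $j$.
\item For (N), conditionally on the history before block $k$, the error $\xi_k$ has mean zero and $\|\xi_k\|_j\le C\e_jj^{-3/2}$.
\end{enumerate}
Moreover, for (N), in either mode and against arbitrary opponents,
\begin{equation}\label{eq:adv}
\big\|\E[\hat m^i(t)\mid\mathcal H_t]-M^i(\mu^i(t),a^{-i}(t))\big\|\le C\delta_t,\qquad\E\big[\|\hat m^i(t)\|^2\mid\mathcal H_t\big]\le Cd^2j^4\e_j^{-2}.
\end{equation}
\end{prop}

\begin{proof}
For each fixed $u$, the mapping $\mu\mapsto M((1-\delta)\mu+\delta(c+ru))$ is monotone, $L$-Lipschitz and within $LD\delta$ of $M$. Averaging gives part 1.

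For part 2, fix a player, a block and $v=\pm\se_h$. Among the last $dj^3$ rounds of the block, call a round with $u^i(t)=v$ \emph{clean} if every other player draws zero, and \emph{dirty} otherwise. The numbers of clean and dirty rounds are binomial, with means at least $3j^2/8$ and at most $j^2/8$. By the Chernoff bound, the first exceeds $j^2/4$ and the second is below $j^2/4$, except with probability $2e^{-j^2/48}$. In that case the median is the common payoff of the clean rounds. Take a union bound over players, blocks and $v$. By the mean value theorem, each coordinate of $m_k$ then equals that coordinate of $M$ at a point within $D\e_j^2$ of $\mu_k$.

For (N), the vector $s(u)=4ju/(1-\|u\|^2)$ is minus the gradient of the logarithm of the sampling density. The density vanishes on the boundary of $\mathbb B$, so integration by parts gives
\[
\E[\hat m^i(t)\mid\mathcal H_t]=\E[M^i(a(t))\mid\mathcal H_t].
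\]
This proves the first bound in \eqref{eq:adv}. Averaging over the other players shows that $\xi_k$ is centered. The variable $1-\|u^i\|^2$ has the law $\mathrm{Beta}(2j+1,d/2)$, so
\[
\E(1-\|u^i\|^2)^{-j}=\prod_{l=1}^j\frac{2j+1+d/2-l}{2j+1-l}\le\Big(1+\frac d{2j}\Big)^j .
\]
Hence $\|s(u^i)\|_2\le\|s(u^i)\|_j\le4j+2d\le6dj$. With Assumption~\ref{as:noise}, this gives the second bound in \eqref{eq:adv} and $\|\hat m^i(t)\|_j\le Cdj^{5/2}/\e_j$. The martingale inequality \eqref{eq:smooth} of Appendix~\ref{app:support} now yields
\[
\|\xi_k\|_j\le C\sqrt{j/b_j}\;dj^{5/2}/\e_j=C\e_jj^{-3/2}.\qedhere
\]
\end{proof}

\section{Convergence to a Nash Equilibrium}\label{sec:conv}

Define $\varphi(t)=\big(d^2t^{-1}\log^{12}(2+t/d^2)\big)^{1/5}$.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:sets}--\ref{as:noise} hold, and let all players run Algorithm~\ref{alg} from arbitrary initial iterates.
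\begin{enumerate}
\item With exact payoffs and estimator (E), almost surely $a(t)\to a^*$ and
\[
\Gap(a(t))\le\frac{Cd\log^6t}{t}\quad\text{for all sufficiently large }t.
\]
\item With estimator (N), almost surely $a(t)\to a^*$. For every $t_0\ge1$, with probability at least $1-Cd^2/t_0$,
\[
\Gap(a(t))\le C\varphi(t)\quad\text{for all }t\ge t_0.
\]
\end{enumerate}
\end{theorem}

Let us first explain the exponents, ignoring logarithms. An epoch of accuracy $\e$ makes $1/\e$ steps. With noisy payoffs, estimating a gradient to accuracy $\e$ from perturbations of size $\e$ takes $d^2/\e^4$ rounds, for a total of $d^2/\e^5$. The difficulty is that $1/\e$ centered errors of size $\e$ can displace the iterate by $\sqrt\e$. We show that the residual nevertheless stays of order $\e$ at every step.

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection*{Step 1: a single epoch}

Let $F$ be $\e$-strongly monotone and $\ell$-Lipschitz on $A$, and let $y^*$ be the unique zero of $\res_F$. Starting from a deterministic $\mu_0\in A$, consider
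\[
\mu_{k+1}=\Proj_A[\mu_k-\g(2g_k-g_{k-1})],\qquad g_k=F(\mu_k)+\xi_k,\qquad 0\le k<n,
\]
with $g_{-1}=g_0$. We allow two kinds of errors.
\begin{enumerate}
\item[(a)] The $\xi_k$ are martingale differences with $\|\xi_k\|_p\le\sigma$, where $2\le p<\infty$. Put $\nu=\sqrt p\,\sigma$.
\item[(b)] The $\xi_k$ are arbitrary vectors with $\|\xi_k\|\le\sigma$. Put $p=\infty$ and $\nu=\sqrt n\,\sigma$.
\end{enumerate}

\begin{prop}\label{prop:epoch}
Let $n\ge2$, $\Lambda=\lceil\log_2n\rceil$ and $16\g\ell\Lambda\le1$. Put $\rho=\res_F(\mu_0)$ and $\theta=(1+\g\e)^{-(n-1)/2}$. There is an absolute constant $C_0$ such that, for $1\le k\le n$,
\begin{align}
\|\res_F(\mu_k)\|_p+\g^{-1}\|\mu_k-\mu_{k-1}\|_p&\le C_0(\rho+\Lambda\nu),\label{eq:all}\\
\|\res_F(\mu_n)\|_p&\le C_0\big((\theta+\g\ell\Lambda)\rho+\Lambda\nu\big),\label{eq:end}\\
\|\mu_k-y^*\|_p&\le(1+\g\e)^{1-k}\|\mu_0-y^*\|+C_0\g\sqrt n\,(\rho+\Lambda\nu).\label{eq:dist}
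\end{align}
In case (a), also
\begin{equation}\label{eq:energy}
\Big\|\sum_{k<n}\|g_k-g_{k-1}\|^2\Big\|_{p/2}\le C_0(\ell^2D^2+n\nu^2).
\end{equation}
\end{prop}

The proof is in Appendix~\ref{app:epoch}. It treats the optimistic step as an inexact proximal step, in the manner of Solodov and Svaiter \cite{SS}. It then compares the iterates with noiseless trajectories restarted at dyadic distances from the current time. Restarted noiseless trajectories were used by Tamizholi, Chandak and Singh \cite{TCS} for nonexpansive stochastic approximation. Comparison with earlier iterates goes back to Shamir and Zhang \cite{SZ}.

\subsubsection*{Step 2: the rate}

Condition on the history before epoch $j$, and disable the fallback mode in that epoch. We apply Proposition~\ref{prop:epoch} to $F_j=M_j+\e_jI$ with $\ell=L+1$. Here $\Lambda\le Cj$, $\g_j\ell\Lambda\le C/j$ and $\g_j\e_jn_j=j$. Thus the proposition applies for large $j$, and $\theta+\g_j\ell\Lambda\to0$.

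Call the epoch \emph{good} if $\Lambda\nu\le C\e_j$, no fallback test fires, and \eqref{eq:all}--\eqref{eq:dist} hold pathwise with their right-hand sides multiplied by $2^{14}$. In a good epoch, disabling the fallback mode changes nothing.

For (E), we use case (b) on the event in part 2 of Proposition~\ref{prop:est}. On that event $\Lambda\nu\le Cj\sqrt{dn_j}\,\e_j^2\le\e_j$ for large $j$. Hence the probabilities of bad epochs are summable.

For (N), we use case (a) with $p=j$. Then $\nu\le C\e_j/j$, so $\Lambda\nu\le C\e_j$ and $n_j\nu^2\le C$. Markov's inequality, applied to \eqref{eq:all}--\eqref{eq:energy}, gives
\begin{equation}\label{eq:bad}
\Pr\{\text{epoch }j\text{ is bad}\}\le3n_j2^{-14j}+(C/j^2)^{j/2}\le C2^{-12j}.
\end{equation}
In both cases, almost surely all but finitely many epochs are good.

Let $\rho_j$ be the value of $\res_{F_j}$ at the first iterate of epoch $j$. We always have $\rho_j\le C$, and $\|F_{j+1}-F_j\|\le C\e_j$ on $A$. By \eqref{eq:res} and \eqref{eq:end}, there is $j_1$ such that every good epoch $j\ge j_1$ satisfies $\rho_{j+1}\le\rho_j/8+C\e_j$. For (N), the index $j_1$ depends only on $N$ and $L$. If all epochs from $h\ge j_1$ on are good, it follows that
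\begin{equation}\label{eq:rho}
\rho_j\le C8^{h-j}+C\e_j\qquad(j\ge h).
\end{equation}
In particular, $\rho_j\le C\e_j$ for $j\ge2h$. By \eqref{eq:res}, \eqref{eq:play} and \eqref{eq:all}, every round $t$ of a good epoch $j$ satisfies
\begin{equation}\label{eq:gap}
\Gap(a(t))\le C(\rho_j+\e_j).
\end{equation}

It remains to express $\e_j$ through $t$. For (E), a round $t\ge2$ of epoch $j$ has $t\le Cdj^62^j$ and $j\le C\log t$. This gives the rate in part 1. For (N), we have $t\le Cd^2j^{12}2^{5j}$ and $j\le C\log(2+t/d^2)$, so
\begin{equation}\label{eq:phi}
\e_j\le C\varphi(t).
\end{equation}
Let $j$ be the epoch of $t_0$, and take $h=\lfloor j/2\rfloor$. If $h<j_1$, then $t_0\le Cd^2$ and the probability claim is vacuous. Otherwise, by \eqref{eq:bad}, some epoch from $h$ on is bad with probability at most $C2^{-6j}\le Cd^2/t_0$. This gives the rate in part 2.

\subsubsection*{Step 3: the limit}

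Let $y_j$ and $\bar y_j$ be the zeros of the residuals of $F_j$ and of $M+\e_jI$. Strong monotonicity gives $\|y_j-\bar y_j\|\le\sup_A\|M_j-M\|/\e_j\le C/j$. Adding the variational inequalities for $\bar y_j$ and $a^*$ gives $\la\bar y_j,a^*-\bar y_j\ra\ge0$, so $\|\bar y_j\|\le\|a^*\|$. Every cluster point of $(\bar y_j)$ is an equilibrium. Therefore $y_j\to a^*$.

Almost surely, all late epochs are good and have $\rho_j\le C\e_j$. Since $\g_j\sqrt{n_j}\,\e_j\to0$, the last term of \eqref{eq:dist} tends to zero. Taking $k=n_j$ shows that the final iterates of the epochs converge to $a^*$. These are the initial iterates of the following epochs, so \eqref{eq:dist} now gives $\max_k\|\mu_k-y_j\|\to0$. Since $\delta_t\to0$, we conclude that $a(t)\to a^*$. \qed

\begin{rem}
Suppose that the players observe unbiased gradients whose errors have $L^p$ norms $O(\sqrt p)$. Let them play $\mu_k$ itself and average over $b_j=j^54^j$ rounds. Then part 3 of Proposition~\ref{prop:est} holds with $M_j=M$, and the same proof gives $\Gap(a(t))=\tilde O(t^{-1/3})$ almost surely. The rate $t^{-1/4}$ of \cite{KA} is slower, but needs only second moments and no repeated actions.
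\end{rem}

\begin{rem}
We have not optimized the logarithms or the constants. The parameters are not tuned to $N$ and $L$, and the resulting $C$ may be exponential in a power of them.
\end{rem}

\section{No-regret Property of the Algorithm}\label{sec:regret}

Now only player $i$ is assumed to follow the algorithm. The other players may use the entire past, but not her current draw $u^i(t)$. Her regret is
\[
R^i(T)=\max_{y\in A^i}\sum_{t=1}^T\big(J^i(a(t))-J^i(y,a^{-i}(t))\big).
\]
In this section, $C'$ denotes constants that may also depend on $d$ and $\alpha$. The device of switching to a safe algorithm after a failed test is borrowed from Daskalakis, Deckelbaum and Kim \cite{DDK}.

\begin{theorem}\label{th:regret}
Let Assumptions~\ref{as:sets}--\ref{as:noise} hold.
\begin{enumerate}
\item With estimator (N), $\E R^i(T)\le CT\varphi(T)$ for all $T$.
\item Let the payoffs be exact, let $\alpha\in(0,1)$, and suppose that the players know upper bounds on $N$ and $L$. There is a guarded version of Algorithm~\ref{alg} with estimator (E) such that $\E R^i(T)\le C'\sqrt T\log^8T$ for $T\ge2$. If all players use it, the conclusions of part 1 of Theorem~\ref{th:main} hold with probability at least $1-\alpha$.
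\end{enumerate}
\end{theorem}

\begin{proof}
We omit the index $i$ from her iterates, estimates and payoffs. Write $\bar m(t)=\E[\hat m(t)\mid\mathcal H_t]$. Convexity and \eqref{eq:adv} give, uniformly in $y\in A^i$,
\begin{equation}\label{eq:lin}
J^i(a(t))-J^i(y,a^{-i}(t))\le\la M^i(a(t)),a^i(t)-y\ra=\la\bar m(t),\mu(t)-y\ra+O(\delta_t).
\end{equation}

\emph{Part 1.} We show that any initial segment of epoch $j$ has expected regret at most $CT_j\e_j$. The terms $O(\delta_t)$ are within this bound. Consider the absolute value of $\sum\la\hat m(t)-\bar m(t),\mu(t)-y\ra$, maximized over $y$ and over intervals of rounds in the epoch. By Doob's inequality and \eqref{eq:adv}, its expectation is at most $C\sqrt{T_j}\,dj^2/\e_j\le CT_j\e_j$. On each of the two intervals treated below, we may therefore replace $\bar m$ by $\hat m$.

Block $0$, the block after which the test fires, and an unfinished block each contribute at most $Cb_j\le CT_j\e_j$ to the regret. Let $1,\dots,K$ be the other blocks before the fallback mode. Put $x_{k+1}=\mu_k-\g_j(g_k-g_{k-1})$, so that $\mu_k=\Proj_{A^i}[x_k-\g_jg_{k-1}]$. The projection inequality gives
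\[
2\g_j\la g_k,\mu_k-y\ra\le2\la x_k-x_{k+1},\mu_k-y\ra\le\|x_k-y\|^2-\|x_{k+1}-y\|^2+\g_j^2\|g_k-g_{k-1}\|^2 .
\]
The test has not fired by the end of block $K$. Summing, and removing the Tikhonov term, we get
\[
b_j\sum_{k=1}^K\la m_k,\mu_k-y\ra\le Cb_j(j^2+n_j\e_j)\le CT_j\e_j .
\]
In fallback mode, the usual estimate for projected gradient steps bounds $\sum\la\hat m(t),\mu(t)-y\ra$ by $D^2/(2\g_j')+(\g'_j/2)\sum\|\hat m(t)\|^2$. By \eqref{eq:adv}, the expectation of this bound is at most $CT_j\e_j$.

Summing over epochs gives $\E R^i(T)\le CT_j\e_j$, where $j$ is the epoch of $T$. If $j\ge3$, then $T_j\le CT$. If $j=2$, then trivially $R^i(T)\le CT\e_j$. Now apply \eqref{eq:phi}.

\emph{Part 2.} The players start at an epoch $j_0\ge j_1$ so large that, in self-play, all epochs are good with probability at least $1-\alpha/2$. On that event, \eqref{eq:all}, \eqref{eq:rho} and \eqref{eq:gap} give
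\[
\Gap(a(t))\le C'\e_j,\qquad|Y(t)-Y(t-1)|\le C_1\delta_t,
\]
where $C_1$ is computable from the known bounds. The second inequality holds because the iterate moves, by at most $C'\e_j$, only before rounds with $\delta_t=\e_j$, and because $\delta_{t-1}\le2\delta_t$ always. For $t\ge2$ define
\[
\hat m(t)=\frac{dj}{r\delta_t}\big(Y(t)-Y(t-1)\big)u^i(t).
\]
Its conditional mean $\bar m(t)$ is a vector of central differences of $J^i(\cdot,a^{-i}(t))$, so \eqref{eq:lin} holds with error $C'\delta_t$. The player leaves the algorithm permanently after the first round $t\ge2$ in which
\[
|Y(t)-Y(t-1)|>C_1\delta_t\qquad\text{or}\qquad\max_{y\in A^i}\sum_{s=2}^t\la\hat m(s),\mu(s)-y\ra>C_2\sqrt t\log^2t .
\]
She then runs the algorithm of \cite{BEL}, recalled in Appendix~\ref{app:support}.

Call a round before her departure \emph{tame} if the payoff she would receive with $u^i(t)=0$ is within $(C_1+Lr)\delta_t$ of $Y(t-1)$. This event is $\mathcal H_t$-measurable. Every round that passes the first test is tame, and in a tame round $\|\hat m(t)\|\le C'\log t$. Let
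\[
X_t=\max_{y\in A^i}\Big|\sum_{2\le s\le t,\ s\text{ tame}}\la\hat m(s)-\bar m(s),\mu(s)-y\ra\Big|.
\]
Doob's inequality gives $\E\max_{t\le T}X_t\le C'\sqrt T\log T$. Azuma's inequality, applied to $\sum\la\hat m-\bar m,\mu\ra$ and to each coordinate of $\sum(\hat m-\bar m)$, gives
\[
\Pr\{X_t>C'\sqrt t\log^2t\}\le\alpha/(4Nt^2).
\]
Also, the sum of $\e_j$ over the first $T$ rounds is at most $C'\log^7T$.

By \eqref{eq:lin} and the second test, her expected regret up to her departure is at most $C'\sqrt T\log^2T$. Afterwards it is at most $C'\sqrt T\log^8T$.

Finally, consider self-play without the tests. With probability at least $1-\alpha$, all epochs are good and $X_t\le C'\sqrt t\log^2t$ for all players and all $t\ge2$. On this event the first test is always passed, and \eqref{eq:lin} gives
\[
\sum_{s=2}^t\la\bar m(s),\mu(s)-y\ra\le\sum_{s\le t}\big(\Gap(a(s))+C'\delta_s\big)\le C'\log^7t .
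\]
The constants here do not depend on $C_2$. For $C_2$ large enough, the second test is therefore always passed as well.
\end{proof}

\section{Optimality of the Rates under Noisy Payoffs}\label{sec:lower}

In this section a single randomized algorithm controls both players in a game from Example~\ref{ex:bil}.

\begin{theorem}\label{th:lower}
There are absolute constants $c_*,C_*>0$ with the following property. Let $B\ge1$ and $d\ge C_*B^4$, and let $\kappa_1,\dots,\kappa_T\ge1/B$ satisfy $\sum_t\kappa_t^4\le Bd^2$. For every algorithm that plays $T$ rounds and then names a joint action $\hat a$, there is a game in $\mathcal B_d$ in which
\[
\Pr\big\{\Gap(a(t))\le\kappa_t\text{ for all }t\le T,\ \text{ and }\ \Gap(\hat a)\le c_*/B\big\}\le\tfrac1{10}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:bilgap}, we may assume $\kappa_t\le7$. Let
\[
K=\lceil C_3B\rceil,\qquad n=64K,\qquad\beta=1/(2\sqrt n).
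\]
Here $C_3$ is a large absolute constant, and $C_*$ is large in terms of $C_3$.

Give the skew-symmetric matrices the inner product $\la X,X'\ra=\frac12\tr(X^\top X')$, with norm $|X|$. Let $Z$ be a standard Gaussian element of this space, and put $H=Z/\sqrt d$. For $y\wedge x=yx^\top-xy^\top$, we have $\la X,y\wedge x\ra=y^\top Xx$ and $|y\wedge x|^2=\|x\|^2\|y\|^2-\la x,y\ra^2$.

\subsubsection*{Step 1: a small gap requires a deep Lanczos vector}

Define orthonormal vectors $q_k$ and numbers $\alpha_k>0$ by
\[
q_1=\se_1,\qquad Hq_k=\alpha_kq_{k+1}-\alpha_{k-1}q_{k-1},
\]
where the last term is absent for $k=1$. Let $\mathcal K_k$ be generated by $Hq_1,\dots,Hq_k$. Given $\mathcal K_{k-1}$, the vector $\sqrt d\,\alpha_kq_{k+1}$ is standard Gaussian on $\{q_1,\dots,q_k\}^\perp$. Thus $d\alpha_k^2$ has the law $\chi^2_{d-k}$, and
\begin{equation}\label{eq:alpha}
\E\alpha_k^2\le1,\qquad\E(\alpha_k^2-1)^2\le3/d\qquad(k\le2n).
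\end{equation}
Let $\mathcal E$ be the event that $\|H\|\le3$ and $|\alpha_k-1|\le1/(20n)$ for $1\le k\le2n$. By \eqref{eq:alpha} and Appendix~\ref{app:support}, $\Pr\mathcal E\ge0.9$. On $\mathcal E$, replacing each $\alpha_k$ by $1$ changes $Hv$ by at most $\|v\|/(10n)$ for $v\in\mathrm{span}(q_1,\dots,q_{2n})$.

Apply this first to $x'=-\beta\sum_{l=1}^n(1-\frac{l-1}n)q_{2l}$, which has norm at most $\frac12$. If all $\alpha_k$ were $1$, then $Hx'$ would equal $\beta\se_1-\frac\beta n\sum_{l=1}^nq_{2l+1}$. Hence $\|Hx'-\beta\se_1\|\le1/n$. It follows that $\beta\la\se_1,y\ra\ge-\frac12\|Hy\|-\frac1n$ for $y\in\mathbb B$. So on $\mathcal E$,
\begin{equation}\label{eq:gaplow}
\Gap(x,y)\ge\|Hx-\beta\se_1\|+\tfrac12\|Hy\|-1/n .
\end{equation}

Next take $z=\sum_{l=1}^Kq_{2l-1}$, for which $\|Hz-q_{2K}\|\le\beta/5$. If $x\in\mathbb B$ and $|\la x,q_{2K}\ra|\le\beta/4$, then
\[
\la\beta\se_1-Hx,z\ra=\beta+\la x,Hz\ra\ge\beta/2 .
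\]
Thus $\|Hx-\beta\se_1\|\ge\beta/(2\sqrt K)=2/n$. We conclude that on $\mathcal E$,
\begin{equation}\label{eq:cert}
|\la x,q_{2K}\ra|\le\beta/4\quad\Longrightarrow\quad\Gap(x,y)\ge1/n .
\end{equation}

\subsubsection*{Step 2: an auxiliary experiment}

Put $h_t=2(8\kappa_t)^4/d^2\le1/16$ and $\tau=\sum_th_t\le2^{13}B$. Split the rounds deterministically into at most $16\tau+1$ consecutive batches, each with $\sum h_t\le1/8$.

We run the algorithm while maintaining a subspace $V$ on which $H$ has been revealed to us. Initially $V=\{0\}$. Let $P$ be the projector onto $V^\perp$. There are two kinds of steps.

\emph{Observation step.} Let $(x_t,y_t)$ be the action in round $t$. If $\|Px_t\|$ or $\|Py_t\|$ exceeds $8\kappa_t$, we \emph{stop} the algorithm, put $\hat a=0$, and use $U_t=0$ in this and all later rounds. Otherwise we put $U_t=Py_t\wedge Px_t$. We observe $\la Z,U_t\ra/\sqrt d+\zeta^1(t)$. Before a stop, this observation and $H|_V$ determine the payoff, which we pass to the algorithm. Note that $2|U_t|^2/d^2\le h_t$.

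\emph{Revelation step, after each batch.} Let $Q=d^{-2}\sum_tU_t^\top U_t$, summed over the rounds so far. We add to $V$ all eigenvectors of $PQP$ with eigenvalue above $1/8$, and reveal $H$ on them.

Round $t$ raises $\tr(PQP)$ by at most $h_t$, and each added dimension lowers it by more than $1/8$. Hence at all times
\begin{equation}\label{eq:Q}
PQP\preceq\tfrac14P,\qquad\tr Q\le\tau,\qquad\dim V\le8\tau .
\end{equation}

Number the steps of both kinds by $s=1,2,\dots$. Let $\mathcal F_s$ be generated by the algorithm's random seed and the outcomes of the first $s$ steps. For $0\le k\le2K$, let $\mathcal G_{k,s}=\mathcal K_k\vee\mathcal F_s$. Define a symmetric matrix $S_{k,s}$, which measures how much is known in each direction, by
\[
v^\top S_{k,s}v=\|v\|^2-\tr\Cov(Hv\mid\mathcal G_{k,s}).
\]
Put $p_s=2h_t$ if step $s$ is the observation of round $t$, and $p_s=1$ if it is a revelation. Then $\sum_sp_s\le18\tau+1$. The following lemma is proved in Appendix~\ref{app:post}.

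\begin{lem}\label{lem:post}
Given $\mathcal G_{k,s}$, the matrix $H$ is Gaussian, and $0\preceq S_{k,s}\preceq I$. Moreover:
\begin{enumerate}
\item With $P$ taken after step $s$, we have $\|\Cov(Hv\mid\mathcal G_{k,s})\|\le\|Pv\|^2/d$ and $\tr\Cov(Hv\mid\mathcal F_s)\ge\frac12\|Pv\|^2$.
\item For $k,s\ge1$, there is a $\mathcal G_{k-1,s-1}$-measurable matrix $S'$ with $0\preceq S'\preceq I$ and $\tr S'\le5K$, such that $S_{k,s}=(1-p_s)S_{k,s-1}+p_sS'$.
\item $q_{k+1}^\top S_{k,0}\,q_{k+1}=(k+1)/d$.
\end{enumerate}
\end{lem}

\subsubsection*{Step 3: a stop forces a large gap}

A Gaussian vector $X$ with any mean satisfies $\mathrm{Var}\|X\|^2\le4\|\Cov X\|\,\E\|X\|^2$. Condition on the steps before round $t$. Part 1 of the lemma and Chebyshev's inequality show that, if $Px_t\ne0$, then $\|Hx_t-\beta\se_1\|>\frac12\|Px_t\|$ except with probability $32/d$. The same holds for $Hy_t$ and $Py_t$.

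Suppose that the stop occurs in round $t$. Outside an event of conditional probability $32/d$, inequality \eqref{eq:gaplow} then gives $\Gap(a(t))>2\kappa_t-1/n\ge\kappa_t$ on $\mathcal E$. Stops in different rounds are disjoint events, and the experiment agrees with the true run until the stop. Therefore
\begin{equation}\label{eq:stop}
\Pr\{\mathcal E\text{ holds, a stop occurs, and }\Gap(a(t))\le\kappa_t\text{ for all }t\}\le32/d .
\end{equation}

\subsubsection*{Step 4: knowledge advances along the Lanczos vectors at bounded speed}

Put $f_k(s)=\E[q_{k+1}^\top S_{k,s}q_{k+1}]$ and $\eta=5K/d+\sqrt{3/d}$. Let $k\ge1$, and let $S'$ be $\mathcal G_{k-1,s}$-measurable with $0\preceq S'\preceq I$ and $\tr S'\le5K$. We claim that
\begin{equation}\label{eq:key}
\E[q_{k+1}^\top S'q_{k+1}]\le f_{k-1}(s)+\eta .
\end{equation}
Let $g=\alpha_kq_{k+1}=Hq_k+\alpha_{k-1}q_{k-1}$ and $\hat g=\E[g\mid\mathcal G_{k-1,s}]$. The conditional covariance of $g$ is at most $I/d$, and its trace is $1-q_k^\top S_{k-1,s}q_k$. Hence
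\[
\E\|\hat g\|^2=\E\alpha_k^2-1+f_{k-1}(s)\le f_{k-1}(s),\qquad\E[g^\top S'g]\le\E\|\hat g\|^2+5K/d .
\]
Replacing $g$ by $q_{k+1}$ costs at most $\E|\alpha_k^2-1|\le\sqrt{3/d}$. This proves \eqref{eq:key}.

Part 2 of the lemma and \eqref{eq:key} give
\[
f_k(s)\le(1-p_s)f_k(s-1)+p_s\big(f_{k-1}(s-1)+\eta\big).
\]
Also $f_0\le1$, and $f_k(0)\le\eta$ by part 3. Induction on $s$ yields
\[
f_k(s)\le k\eta+2^{-k}\prod_{s'\le s}(1+p_{s'})\le k\eta+2^{-k}e^{18\tau+1}.
\]
Write $\hat a=(\hat x,\hat y)$, and apply \eqref{eq:key} after the last step with $S'=\hat x\hat x^\top$. We obtain
\[
\E\la\hat x,q_{2K}\ra^2\le2K\eta+2^{2-2K}e^{18\tau+1}\le\beta^2/1600 .
\]
The last inequality holds for large $C_3$ and $C_*$, since $\beta^2=1/(256K)$, $\tau\le2^{13}K/C_3$ and $d\ge C_*B^4$. By Markov's inequality and \eqref{eq:cert}, the probability that $\mathcal E$ holds and $\Gap(\hat a)<1/n$ is at most $0.01$.

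Choose $c_*$ so that $c_*/B<1/n$. Together with \eqref{eq:stop}, this shows that the event in the theorem has conditional probability at most $(0.01+32/d)/0.9\le1/10$ given $\mathcal E$. Some matrix $H$ in $\mathcal E$ therefore gives the required game.
\end{proof}

\begin{cor}\label{cor}
Let $\lambda\ge1$, $T\ge d^2$, $B=5\lambda^4(T/d^2)^{1/5}$ and $d\ge C_*B^4$. Suppose that in every game of $\mathcal B_d$, with probability at least $1/2$, an algorithm has $\Gap(a(t))\le\lambda(d^2/t)^{1/5}$ for all $t\le T$. Then each of the following holds in some game of $\mathcal B_d$:
\[
\Pr\Big\{\Gap(a(T))>\frac{c_*}{5\lambda^4}\Big(\frac{d^2}T\Big)^{1/5}\Big\}\ge\frac25,\qquad\E\big[R^1(T)+R^2(T)\big]\ge\frac{2c_*}{25\lambda^4}\,d^{2/5}T^{4/5}.
\]
\end{cor}

\begin{proof}
The numbers $\kappa_t=\lambda(d^2/t)^{1/5}$ satisfy the hypotheses of Theorem~\ref{th:lower}. For the first claim, take $\hat a=a(T)$. For the second, let $\hat a$ be the average of the played actions. Since the costs are affine in each player's action, $R^1(T)+R^2(T)=T\Gap(\hat a)$.
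\end{proof}

By Theorem~\ref{th:main} and \eqref{eq:bilgap}, Algorithm~\ref{alg} meets the hypothesis of the corollary with $\lambda=C\log^{12/5}(2+T/d^2)$. Its gap and regret bounds are thus matched, up to logarithms, for $d^2\le T\le d^{13/4}/\mathrm{polylog}(d)$. Letting $T/d^2$ and $d$ grow with $\lambda$ fixed shows that no algorithm can guarantee a gap $O((d^2/t)^\omega)$ with $\omega>1/5$ at all times, with probability $1/2$ and uniformly in $d$.

\section{Conclusions}\label{sec:concl}

In every smooth monotone game, payoff information suffices to make the played actions converge almost surely to the least-norm equilibrium, with gap $\tilde O(d/t)$ for exact payoffs and $\tilde O((d^2/t)^{1/5})$ for noisy ones. The noisy rate is optimal in high dimension among guarantees that hold at all times simultaneously. Our lower bound does not cover a fixed dimension with $T\to\infty$, where a better exponent might be bought with a worse dependence on $d$. It also does not cover guarantees that hold only in expectation, and we prove no lower bound for exact payoffs. Whether regret $\tilde O(\sqrt T)$ can be combined with almost sure convergence at rate $\tilde O(1/t)$, without known constants, is also left open.

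\appendix

\section{Proof of Proposition~\ref{prop:epoch}}\label{app:epoch}

Let $\sT=(I+\g(F+\mathcal N_A))^{-1}$ and $\sG=I-\sT$. The resolvent $\sT$ is defined on the whole space, fixes $y^*$, and is $(1+\g\e)^{-1}$-Lipschitz. It is also firmly nonexpansive \cite[Chapter 12]{FP}:
\begin{equation}\label{eq:firm}
\|\sT x-\sT y\|^2+\|\sG x-\sG y\|^2\le\|x-y\|^2 .
\end{equation}
Equivalently, $\la\sG x-\sG y,x-y\ra\ge\|\sG x-\sG y\|^2$. Since $\mu_0=\sT(\mu_0+\g w)$ for every $w\in(F+\mathcal N_A)(\mu_0)$, we have $\|\sG\mu_0\|\le\g\rho$. The Lipschitz bound gives $\|\sG\sT^hx\|\le(1+\g\e)^{-h}\|\sG x\|$.

Summing \eqref{eq:firm} along two trajectories shows that $\|\sG\sT^lx-\sG\sT^ly\|\le\|x-y\|/\sqrt{h+1}$ for some $0\le l\le h$. The norm of $\sG$ does not increase along a trajectory, so
\begin{equation}\label{eq:compare}
\|\sG\sT^hx\|\le\|\sG y\|+\frac{\|x-y\|}{\sqrt{h+1}}\qquad(h\ge0).
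\end{equation}

\paragraph{The iteration as an inexact proximal method.}
Put $x_{k+1}=\mu_k-\g(g_k-g_{k-1})$, so that $x_1=\mu_0$. For $k\ge1$, put
\[
v_k=\g(F(\mu_k)-g_{k-1}),\qquad\Delta_k=\sG(x_k+v_k).
\]
The identity $\mu_k=\Proj_A[x_k-\g g_{k-1}]$ gives
\begin{equation}\label{eq:prox}
\mu_k=\sT(x_k+v_k),\qquad x_{k+1}=\mu_k-v_k-\g\xi_k=x_k-\Delta_k-\g\xi_k .
\end{equation}
Both $\sT$ and $\sG$ are nonexpansive. Therefore
\begin{equation}\label{eq:near}
\g\res_F(\mu_k)\le\|\Delta_k\|\le\|\sG x_k\|+\|v_k\|,\qquad\|\mu_k-x_k\|\le\|\sG x_k\|+\|v_k\|.
\end{equation}
For any $y$, firm nonexpansiveness at the points $x_k+v_k$ and $y$ yields
\begin{equation}\label{eq:one}
\begin{aligned}
\|x_k-\Delta_k-\sT y\|^2&\le\|x_k-y\|^2-\|\Delta_k-\sG y\|^2+2\la\Delta_k-\sG y,v_k\ra\\
&\le\|x_k-y\|^2+\|v_k\|^2 .
\end{aligned}
\end{equation}

Let $\bar v=\max_{k\le n}\|v_k\|_p$, $\Gamma=\max_{k\le n}\|\sG x_k\|_p$ and $\omega=\bar v+\g\nu$. These numbers are finite. Fix $s\ge1$ and put $z_h=\|x_{s+h}-\sT^hx_s\|_p$. In case (a), inequalities \eqref{eq:one} and \eqref{eq:smooth} give $z_{h+1}^2\le z_h^2+\bar v^2+p\g^2\sigma^2$. In case (b), we have $z_{h+1}\le(z_h^2+\bar v^2)^{1/2}+\g\sigma$, so $z_h\le\sqrt h\,\bar v+h\g\sigma$. In both cases,
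\begin{equation}\label{eq:drift}
\|x_{s+h}-\sT^hx_s\|_p\le\omega\sqrt h\qquad(s+h\le n).
\end{equation}

\paragraph{Dyadic restarts.}
Fix $k\le n$. Put $s_l=k-\lfloor(k-1)/2^l\rfloor$ and $h_l=s_{l+1}-s_l$. Then
\[
s_0=1,\qquad s_\Lambda=k,\qquad h_0\ge(k-1)/2,\qquad h_\Lambda=0,\qquad h_l\le2h_{l+1}+1 .
\]
Apply \eqref{eq:compare} with $x=x_{s_{l+1}}$ and $y=\sT^{h_l}x_{s_l}$, and then use \eqref{eq:drift}:
\[
\|\sG\sT^{h_{l+1}}x_{s_{l+1}}\|_p\le\|\sG\sT^{h_l}x_{s_l}\|_p+\omega\sqrt{\frac{h_l}{h_{l+1}+1}}\le\|\sG\sT^{h_l}x_{s_l}\|_p+\sqrt2\,\omega .
\]
Summing over $l<\Lambda$ gives
\begin{equation}\label{eq:dyadic}
\|\sG x_k\|_p\le(1+\g\e)^{-(k-1)/2}\g\rho+\sqrt2\,\Lambda\omega .
\end{equation}

\paragraph{Closing the estimate.}
By \eqref{eq:prox} and \eqref{eq:near}, $\|\mu_k-\mu_{k-1}\|_p\le\Gamma+2\bar v+\g\sigma$. The definition of $v_k$ gives
\begin{equation}\label{eq:v}
\|v_k\|\le\g\ell\|\mu_k-\mu_{k-1}\|+\g\|\xi_{k-1}\|.
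\end{equation}
Since $\g\ell\le1/16$, these imply $\bar v\le2\g\ell\Gamma+2\g\sigma$, and so $\omega\le2\g\ell\Gamma+3\g\nu$. Inserting this in \eqref{eq:dyadic} gives $\Gamma\le\g\rho+\Gamma/2+5\g\Lambda\nu$. Hence
\[
\Gamma\le\g(2\rho+10\Lambda\nu),\qquad\bar v\le\Lambda\omega\le\g(4\g\ell\Lambda\rho+6\Lambda\nu).
\]
Now \eqref{eq:all} follows from \eqref{eq:near} and the bound on $\mu_k-\mu_{k-1}$ above. Inequality \eqref{eq:end} follows from \eqref{eq:near} and \eqref{eq:dyadic}. For \eqref{eq:dist}, write
\[
\mu_k-y^*=(\mu_k-x_k)+(x_k-\sT^{k-1}x_1)+(\sT^{k-1}\mu_0-y^*),
\]
and use \eqref{eq:near}, \eqref{eq:drift} and the Lipschitz bound on $\sT$.

\paragraph{The bound \eqref{eq:energy}.}
Equation \eqref{eq:prox} and the first inequality in \eqref{eq:one}, with $y=y^*$, give
\[
\|x_{k+1}-y^*\|^2\le\|x_k-y^*\|^2-\tfrac12\|\Delta_k\|^2+3\|v_k\|^2+2\g^2\|\xi_k\|^2-2\g\la\xi_k,\mu_k-y^*\ra .
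\]
Let $S_v$, $S_\Delta$ and $X$ be the sums of $\|v_k\|^2$, $\|\Delta_k\|^2$ and $\la\xi_k,\mu_k-y^*\ra$ over $1\le k<n$. Let $S_\xi=\g^2\sum_{0\le k<n}\|\xi_k\|^2$. Then
\[
S_\Delta\le2D^2+6S_v+4S_\xi+4\g|X|.
\]
Also $\mu_k-\mu_{k-1}=v_k-\Delta_k-v_{k-1}-\g\xi_{k-1}$, where the last two terms are absent for $k=1$. Thus \eqref{eq:v} gives
\[
S_v\le8\g^2\ell^2(S_\Delta+2S_v+S_\xi)+2S_\xi .
\]
After we substitute the bound on $S_\Delta$, the coefficient of $S_v$ on the right is $64\g^2\ell^2\le1/4$. So $S_v$ is at most an absolute constant times $\g^2\ell^2(D^2+\g|X|)+S_\xi$. We have $\|S_\xi\|_{p/2}\le\g^2n\sigma^2$, and $\|X\|_p\le D\sqrt n\,\nu$ by \eqref{eq:smooth}. Since $\g(g_k-g_{k-1})=v_k+\g\xi_k$ for $k\ge1$, inequality \eqref{eq:energy} follows. \qed

\section{Proof of Lemma~\ref{lem:post}}\label{app:post}

Order the information in $\mathcal G_{k,s}$ as follows: the seed, then $Hq_1,\dots,Hq_k$, then the outcomes of the $s$ steps. Each item after the seed is a linear measurement of $Z$ chosen from the earlier items, with independent Gaussian noise or none. By induction, the conditional law of $Z$ is Gaussian. Its covariance $\Sigma$ is the one it would have if the measurements had been fixed in advance.

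Let $W=V+\mathrm{span}(q_1,\dots,q_k)$ and $w=\dim W\le8\tau+2K$. Let $\tilde P$ be the projector onto $W^\perp$, and put $\Pi X=\tilde PX\tilde P$. Knowing $H$ on $W$ means knowing $Z-\Pi Z$. Hence
\[
\Sigma=\Pi(I+\Omega)^{-1}\Pi,\qquad\Omega=\frac1d\sum_t\Pi U_t\otimes\Pi U_t,\qquad\Pi-\Omega\preceq\Sigma\preceq\Pi .
\]
Writing $S=S_{k,s}$, we have
\[
\mathrm{Var}(u^\top Hv\mid\mathcal G_{k,s})=\frac1d\la u\wedge v,\Sigma(u\wedge v)\ra,\qquad v^\top(I-S)v=\frac1d\sum_{l=1}^d\la\se_l\wedge v,\Sigma(\se_l\wedge v)\ra .
\]
The variance is at most $\|u\|^2\|\tilde Pv\|^2/d$. This proves $0\preceq S\preceq I$ and the first bound in part 1. It also shows that $I-S=\tilde P(I-S)\tilde P$.

For $v\perp W$, we have
\[
\sum_l|\Pi(\se_l\wedge v)|^2=(d-w-1)\|v\|^2,\qquad\sum_l\la\Pi U_t,\se_l\wedge v\ra^2=\|\tilde PU_tv\|^2\le\|U_tv\|^2 .
\]
For $s=0$, the first identity gives part 3. In general, the two relations and \eqref{eq:Q} give
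\[
v^\top Sv\le\frac{w+1}d\|v\|^2+v^\top Qv\le\frac12\|v\|^2\qquad(v\perp W).
\]
With $k=0$, this completes part 1. It also gives $\tr S\le2w+1+\tau\le5K-1$ when $C_3$ is large.

For part 2, note that $S_{k,s}$ and $S_{k,s-1}$ depend only on $q_1,\dots,q_k$ and on which measurements are made in the first $s$ steps. They are therefore $\mathcal G_{k-1,s-1}$-measurable. At a revelation step, take $S'=S_{k,s}$.

At the observation of round $t$, let $\Sigma$ be the covariance before the step, and put $X=\Sigma U_t$. Then $X=\tilde PX\tilde P$ and $|X|\le|U_t|$. The covariance decreases by $X\otimes X/(d+\la U_t,X\ra)$, so
\[
S_{k,s}-S_{k,s-1}=\frac{X^\top X}{d\,(d+\la U_t,X\ra)}=:\Theta .
\]
We have $\tr\Theta\le2|U_t|^2/d^2\le h_t$, and hence $0\preceq\Theta\preceq h_t\tilde P$. Take $S'=S_{k,s-1}+\Theta/(2h_t)$. This matrix equals the identity on $W$ and is at most the identity on $W^\perp$. Its trace is at most $5K$. \qed

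\section{Supporting Theorems}\label{app:support}

\paragraph{A martingale inequality \cite[Proposition 4.3]{HNTW}.}
If $X,Y$ are random vectors in a Euclidean space, $\E[Y\mid X]=0$ and $2\le p<\infty$, then
\begin{equation}\label{eq:smooth}
\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2 .
\end{equation}

\paragraph{The norm of a Gaussian matrix \cite[Theorem II.13]{DS}.}
A $d\times d$ matrix $G$ with independent standard Gaussian entries satisfies $\Pr\{\|G\|>(2+s)\sqrt d\}\le e^{-ds^2/2}$ for $s>0$. The matrix $H$ of Section~\ref{sec:lower} has the law of $(G-G^\top)/\sqrt{2d}$. Hence $\Pr\{\|H\|>3\}\le e^{-d/200}$.

\paragraph{Bandit convex optimization \cite[Theorem 1]{BEL}.}
For a convex body in $\R^d$ and a horizon $T$, there is an algorithm that sees only its own losses and has the following guarantee. Against adaptively chosen convex losses with values in $[0,1]$, its regret is $O(d^{9.5}\sqrt T\log^{7.5}T)$ with probability at least $1-1/T$. Rescaling the costs and doubling the horizon gives expected regret at most $C'\sqrt T\log^8T$ for all $T\ge2$.

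\end{document}
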